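\documentclass[oneside,11pt]{amsart}
\usepackage[margin=1.15in]{geometry}
\usepackage{amssymb,enumitem}

\newtheorem{introthm}{Theorem}
\newtheorem*{corollary*}{Corollary}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[prop]{Definition}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\br}[1]{\langle#1\rangle}
\newcommand{\tO}{\widetilde{O}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\Tors}{Tors}

\title{Real sextics with non-empty smooth real part}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We classify up to rigid isotopy the real plane sextics whose real part is
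non-empty and smooth, with no restriction on their non-real singular points.
The irreducible ones form $719$ classes. Elementary topological invariants
separate these classes, with the exception of exactly four pairs, and we
determine all values that the invariants take. For arbitrary sextics, reducible
or not, the classification is stated in terms of root systems modulo $2$.
\end{abstract}

\maketitle

\section*{Introduction}

Nikulin~\cite{N1} proved that the rigid isotopy class of a non-singular real
plane sextic is determined by its real scheme and its dividing type.
Josi~\cite{J} extended this to irreducible sextics with non-real nodes, where
one more invariant, the number of crossing pairs, is needed. Degtyarev and
Itenberg~\cite{DI} then showed that any simple sextic without real singular
points is determined up to deformation by its real homological type. With the
help of a computer they listed the $169$ homological types with \emph{empty}
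real part. Sextics with six cusps on a conic had been classified earlier by
Finashin and Kharlamov~\cite{FK}.

Here we treat all curves whose real part is smooth and not empty.
Throughout, a \emph{sextic} is a reduced real curve $C\subset\CP^2$ of degree six
with $\RR C\neq\varnothing$ and without real singular points. A \emph{rigid
isotopy} is an equisingular deformation through real curves.

\subsection*{Statement of the results}
An irreducible sextic $C$ has only simple singular points
(Proposition~\ref{nonsimple}). We attach the following invariants to it.
\begin{itemize}
\item \emph{Singularities.} We write them as $2R$, where the root lattice $R$ has
one component for each pair of conjugate points. The normalization $\tilde C$
has genus $10-2\delta$, with $\delta=\delta(R)$.
\item \emph{Real scheme.} This is either $\br{\alpha\sqcup1\br\beta}$ with
$\alpha,\beta\ge0$, or the \emph{nest} $\br{1\br{1\br1}}$, for which we put
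$\alpha=\beta=1$. There are $l=\alpha+\beta+1$ ovals.
\item \emph{Dividing type and crossing numbers.} The curve is of type~I if
$\RR C$ cuts $\tilde C$ into two halves, and of type~II otherwise. In type~I, let
$\kappa_p$ be the intersection multiplicity of the two halves at a singular
point $p$. It is $0$, or $k$ for $A_{2k-1}$ and $D_{2k}$, or $2$ for $D_n$, or $3$
for $E_7$. We regard these numbers as labels on the components of $R$ and denote
their sum by $\kappa$.
\item \emph{Torsion orders.} Let $X^\circ$ be the smooth part of the double plane
branched along $C$. Let $c$ be its real structure whose fixed points cover the
non-orientable half of $\RP^2$. Then $k_\pm$ is the order of the
$(\pm1)$-eigengroup of $c^*$ on $\Tors H^2(X^\circ;\ZZ)$.
\end{itemize}

\begin{introthm}\label{thm1}
Two irreducible sextics are rigidly isotopic if and only if they have the same
invariants, except in the following four cases. In each of these there are
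exactly two rigid isotopy classes.
\begin{enumerate}[label=\textup{(\alph*)}]
\item The singularities are $4A_4$, $k_+=k_-=1$, and the real scheme is $\br1$,
$\br{1\br1}$ or the nest.
\item The singularities are $2A_7+2A_1$ and the real scheme is $\br1$.
\end{enumerate}
\end{introthm}

The invariants are subject to six conditions. For nodal curves only the first
four matter, and these are Josi's conditions.
\begin{enumerate}
\item \emph{Smoothing.} There is a non-singular sextic with the same real scheme,
of type~I if $C$ is of type~I with $\kappa=0$, and of type~II otherwise.
\item \emph{Harnack's inequality.} The number $m=11-2\delta-l$ is non-negative,
and it is positive in type~II.
\item \emph{Arnold's congruence.} In type~I, $\alpha-\beta\equiv2\kappa\pmod4$.
\item \emph{Rokhlin's formula.} In type~I with $\beta=0$, we have $l=9-2\kappa$.
\item \emph{Congruences modulo $8$} (cf.~\cite{KV}). Suppose that $R$ has no
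component $A_1$, $A_5$, $A_9$, $D_6$ or $E_7$. Let $b$ be four times the number
of its components $A_2$, $A_3$, $A_4$, $A_{10}$, $D_4$, $D_5$, $E_6$. Then, modulo
$8$, the number $\alpha-\beta-b$ is $0$ if $m=0$, is $\pm1$ if $m=1$, and is not
$4$ if $m=2$ and the type is~II.
\item \emph{Torsion.} We have $k_+=k_-=1$ except in two cases.
\begin{itemize}
\item If $R=4A_2$, then $k_+=k_-=3$ and the real scheme is $\br1$, $\br{1\br1}$
or the nest.
\item Put $p=5$ if $R=2A_4$, and $p=3$ if $R$ is $3A_2$, $3A_2+A_1$, $A_5+A_2$,
$A_5+A_2+A_1$, $E_6+A_2$ or $A_8$. For these $R$, the pair $(k_+,k_-)$ is $(1,1)$,
$(p,1)$ or $(1,p)$. It is $(p,1)$ if $\alpha\ge1$ and the scheme is not the nest,
and it is $(1,p)$ if $\beta\ge2$.
\end{itemize}
\end{enumerate}

\begin{introthm}\label{thm2}
A collection of invariants is realized by an irreducible sextic if and only if
it satisfies conditions \textup{(1)--(6)}.
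\end{introthm}

\begin{corollary*}
Irreducible sextics form $719$ rigid isotopy classes: $292$ of type~\textup{I}
and $427$ of type~\textup{II}.
\end{corollary*}

Both theorems follow from a classification that also covers reducible curves.
The smoothing of $C$ determines a quadratic space $V$ of dimension $11-l$ over
$\FF_2$. Simple singular points determine subsets $\Theta_+\subset V$ and
$\Theta_-\subset V\oplus\FF_2$, which are root systems reduced modulo~$2$.
Definition~\ref{adm} lists explicit conditions under which we call such a pair
\emph{admissible}.

\begin{introthm}\label{thm3}
The map $C\mapsto(\Theta_+,\Theta_-)$ sends the rigid isotopy classes of simple
sextics with a given smoothing onto the $O(V)$-orbits of admissible pairs. It is
injective, except that it identifies the two classes in each of the four
exceptional cases of Theorem~\ref{thm1}. Non-simple sextics form four further
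classes.
\end{introthm}

We do not tabulate the orbits that correspond to reducible curves.

The proof starts from the theorem of Degtyarev and Itenberg and uses no computer.
The idea of recording roots modulo $2$ comes from Nikulin's root invariant, and
the root system attached to a chamber in Section~\ref{s:roots} is that of Alexeev
and Nikulin~\cite{AN}. As in \cite{AD,FK}, we also use the theory of Miranda and
Morrison~\cite{MM}. The sets $4A_4$ and $2A_7+2A_1$ give pairs of classes of empty
sextics as well; see the tables of~\cite{DI}.

\subsection*{Organization of the paper}
Section~\ref{s:types} recalls homological types. Section~\ref{s:roots}
translates them into lifts of root systems modulo~$2$, and Section~\ref{s:top}
reads off the topological invariants. In Section~\ref{s:class} we classify the
lifts and prove Theorem~\ref{thm3}. The other results are deduced in
Section~\ref{s:proofs}.

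\section{Sextics, K3 surfaces and homological types}\label{s:types}

\subsection{Non-simple sextics}
\begin{prop}\label{nonsimple}
A sextic with a non-simple singular point is a union of three conics. Such
sextics form four rigid isotopy classes.
\end{prop}
\begin{proof}
Compare \cite[Addendum~1.2]{DI} for empty curves. Let $p$ be non-simple. The real
line $p\bar p$ is not a component, as it would meet the residual quintic in a
real point. So $p$ is a triple point with an infinitely near triple point, and
$p\bar p$ is not its tangent. The tangents at $p$ and $\bar p$ meet in a real
point, so they are not components either.

In suitable real coordinates, the conics with these tangents at $p$ and $\bar p$
are $x^2+y^2=tz^2$. They meet $C$ at $p$ and $\bar p$ with total multiplicity at
least $12$. Hence $C$ consists of three of them, with distinct non-zero
parameters $t_i$. The class is determined by, and determines, the numbers of
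positive and of negative $t_i$. These are $(3,0)$, $(2,1)$, $(1,2)$ or $(1,0)$.
\end{proof}
From now on all sextics are simple.

\subsection{Lattices and quadratic spaces}
Root lattices are negative definite. For a lattice $P$ we put $A_P=P^*/P$ and
$|P|=|A_P|$, and $\ell_p(P)$ is the minimal number of generators of the $p$-part
of $A_P$. We write $U$ for the hyperbolic plane and
$I_{1,n}=\br1\oplus\br{-1}^n$.

A \emph{quadratic space} is an $\FF_2$-space $V$ with a bilinear form and a map
$q\colon V\to\ZZ/4$ such that $q(x+y)=q(x)+q(y)+2\,x\cdot y$. Let $V$ be
non-degenerate. Its \emph{characteristic element} $w$ is defined by
$w\cdot x=x\cdot x$, and $V$ is \emph{even} if $w=0$. The space is determined by
its dimension, its parity and its Brown invariant $\Br V\in\ZZ/8$, and
$q(w)\equiv\Br V\pmod 4$. Witt's theorem holds in the following form: an isometry
between two subspaces extends to $V$ if it fixes $w$, or if neither subspace
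contains $w$. See~\cite{Wood} for these facts.

Let $M$ be an even lattice of signature $(1,r-1)$ with $2A_M=0$. Then $N=M^*$ is
an integral lattice for the form $x\circ y=2\,x\cdot y$. The group $A_M=N/M$ is a
quadratic space with $q([x])=x\circ x$ and $\Br A_M=2-r$; let $w_M$ be its
characteristic element. The lattice $M$ is determined by $r$ and $A_M$, and
$O(M)\to O(A_M)$ is onto \cite[Theorems~3.6.2 and~3.6.3]{N1}. We denote the kernel
by $\tO(M)$. A \emph{root of $N$} is a vector with $x\circ x=-2$. A
\emph{$(-2)$-vector of $M$} is a vector $x\in M$ with $x\cdot x=-2$; equivalently,
$x\in N$, $x\circ x=-4$ and $[x]=0$.

\subsection{Homological types}
Let $X$ be the K3 surface that resolves the double plane branched along $C$, with
the real structure $c$ chosen in the introduction. Put $L=H^2(X;\ZZ)$ and
$\phi=c^*$. Let $h$ be the pull-back of a line, and let
$\Sigma=R\oplus\phi R$ be the lattice spanned by the exceptional curves. The
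\emph{homological type} of $C$ is $(L,h,\phi,\Sigma)$.

By \cite[Theorem~1.3]{DI}, \emph{two sextics are rigidly isotopic if and only if
their homological types are isomorphic}. That paper uses the other real
structure. This makes no difference: an isomorphism can be corrected by the Weyl
group so that it preserves the exceptional curves, and it then commutes with the
deck involution.

A small generic deformation of $(X,c,h)$ gives a non-singular sextic with the
same real scheme, the \emph{smoothing} of $C$. By \cite[\S3.10]{N1}, the triple
$(L,h,\phi)$ is equivalent to the real scheme and the type of the smoothing. We
fix such a triple and put
\[
M_+=\ker(\phi-1),\qquad M_-=\ker(\phi+1)\cap h^\perp,\qquad N_\pm=M_\pm^*,\qquad
V=A_{M_+}.
\]
The following facts are also from \cite{N1}; see \cite[\S\S1.2 and~5]{J}. The
lattices $M_\pm$ have one positive square, and
\[
\rk M_+=10-\alpha+\beta,\quad \rk M_-=11+\alpha-\beta,\quad
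\dim V=10-\alpha-\beta,\quad \Br V=\alpha-\beta .
\]
The characteristic element $w$ of $V$ vanishes if and only if the smoothing is of
type~I. Finally,
\begin{equation}\tag{$*$}\label{star}
\text{there is } z\in L \text{ with } \phi z=-z \text{ and } z\cdot h \text{ odd.}
\end{equation}

By \eqref{star} the sublattice $M_+\oplus\ZZ h$ is primitive. Hence
$A_{M_-}=(V,-q)\oplus\FF_2\varepsilon$ with $q(\varepsilon)=-1$, and
$w_{M_-}=w+\varepsilon\notin V$. Moreover
$h^\perp=\{x+y\mid x\in N_+,\ y\in N_-,\ [x]=[y]\}$, so there is an exact sequence
\begin{equation}\tag{$**$}\label{seq}
1\to\tO(M_+)\times\tO(M_-)\to O(L,h,\phi)\to O(V)\to1 .
\end{equation}

\section{Root sets}\label{s:roots}

\subsection{Root lattices modulo 2}
We freely use the list of root sublattices of $E_8$ \cite{Dyn}, together with the
following facts.

\begin{lemma}\label{roots}
Let $P$ be a root lattice of rank $\rho\le8$.
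\begin{enumerate}[label=\textup{(\roman*)}]
\item If $P\ne8A_1$, every even overlattice of $P$ of finite index is a root lattice.
\item Every vector of square $-4$ in $P$ is a sum of two orthogonal roots.
\item The proper even overlattices of odd index arise from $3A_2\subset E_6$,
$A_5+A_2\subset E_7$ and $4A_2,\ E_6+A_2,\ A_8,\ 2A_4\subset E_8$, by adding
orthogonal summands. Each of these is unique up to changes of sign on components.
\item Let $P$ lie in a root lattice $Q$ of rank at most $8$, with $\Tors(Q/P)$
cyclic of order $d$. Then $d\le6$, and $d=5$ only for $P=2A_4$. If $Q=E_8$, then
$d=4$ only for $2A_3+A_1$, $D_5+A_3$, $A_7+A_1$, and $d=6$ only for $A_5+A_2+A_1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Every class of $A_P$ has a representative with $|x^2|\le\rho/2$, and the
inequality can be made strict unless $P=\rho A_1$. This gives (i). The other
statements are read off from the standard tables.
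\end{proof}

\begin{definition}
A \emph{root set} in a quadratic space $A$ is the image $\Theta$ of the roots of
a root lattice $P$ under a homomorphism $j\colon P\to A$ with two properties:
$q(jx)\equiv x^2\pmod4$ for all $x$, and $jr=jr'$ only if $r'=\pm r$ for roots
$r,r'$.
\end{definition}

Two non-proportional roots are orthogonal if and only if their images are. Since
Dynkin diagrams are forests, $\Theta$ therefore determines $(P,j)$, up to an
isomorphism that is unique up to signs on components. We write $P=P(\Theta)$ and
speak of the type and the rank of $\Theta$. Let $\br\Theta$ be the linear span of
$\Theta$. The \emph{defect} of $\Theta$ is
\[
s(\Theta)=\rk\Theta-\dim\br\Theta=\dim(\ker j/2P).
\]
Root sets contained in $\Theta$ correspond to root sublattices of $P$, and an
intersection of root sets is a root set. If $\Phi\subset\Theta$ has full rank and
defect $0$, then the index $[P(\Theta):P(\Phi)]$ is odd and $\Theta\subset\br\Phi$.

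A \emph{lift} of a root set $\Theta\subset A_M$ is a primitive root sublattice
$P\subset N$ such that $x\mapsto[x]$ identifies $P$ with $P(\Theta)$. By
Lemma~\ref{roots}(ii), a primitive root sublattice of rank at most $8$ is a lift
of some root set if and only if it contains no $(-2)$-vector of $M$.

\subsection{Chambers}
Let $M=M_\pm$. We distinguish four \emph{kinds} of lattices.
\begin{center}
\begin{tabular}{l|l|l}
kind & $M_+$ & $M_-$\\ \hline
finite & $\alpha\ge1$, not the nest & $\beta\ge2$\\
affine & $\alpha=0$ and $\beta\ge1$, or the nest & $\beta=1$ and $\alpha\ge1$\\
twisted & $\alpha=\beta=0$ & $\beta=1$ and $\alpha=0$\\
general & --- & $\beta=0$
\end{tabular}
\end{center}
The hyperplanes orthogonal to the $(-2)$-vectors of $M$ cut $\{x\cdot x>0\}$ into
open \emph{chambers}. The reflections in these hyperplanes and $-1$ generate a
normal subgroup $W$ of $O(M)$. It lies in $\tO(M)$ and permutes the chambers simply
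transitively.

\begin{lemma}[Nikulin]\label{chamber}
One can attach to each chamber $\Pi$, equivariantly under $O(M)$, vectors
$D,f\in M$ with the following properties.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $x\circ x\equiv x\cdot D\pmod2$ for all $x\in N$.
\item In the finite case, $f\cdot f>0$.
\item In the affine case, $M=U\oplus F$, where $f\in U$ is primitive and isotropic,
and $f\cdot D=0$.
\item In the twisted case, $N=I_{1,1}\oplus E_8$, and $e=f/2\in I_{1,1}$ is primitive
and isotropic, with $[e]=w_M$.
\item In the general case with $\alpha=0$, the vector $e=D/2$ is characteristic in
$N=I_{1,10}$, and $e\circ e=-1$.
\end{enumerate}
\end{lemma}
\begin{proof}
Consider marked K3 surfaces with a non-symplectic involution $\iota$ whose
invariant lattice is $M$ and whose invariant ample cone is $\Pi$. By
\cite[Theorem~4.2.2]{N2}, the fixed locus consists of a curve of genus $g$ and $k$
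rational curves, where $(g,k)=(\alpha+1,\beta)$ for $M_+$ and $(\beta,\alpha)$ for
$M_-$. The only exception is $M_+$ for the nest, where it consists of two
homologous elliptic curves. Let $D$ be the class of the fixed locus and $f$ the
class of a component of largest genus; in the general case put $f=0$. These
marked surfaces form a connected family up to complex conjugation, and every
isometry of $M$ extends to $L$. So $D$ and $f$ depend only on $\Pi$, and do so
equivariantly.

Statement (i) is the congruence $y\cdot\iota y\equiv y\cdot D$ for $y\in L$. If
$f\in2N$, the image of the corresponding curve in the quotient surface is
divisible by $2$. As a K3 surface is simply connected, this curve is then the
whole fixed locus. So $f\cdot M=\ZZ$ in the affine case, which gives (iii). The
remaining statements follow from (i) and adjunction.
\end{proof}

Let $\mathcal R(\Pi)$ be the set of roots of $N$ whose reflections preserve $\Pi$.
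They are orthogonal to $D$ and $f$. Let $R\subset N$ be a root lattice whose
rational span contains no $(-2)$-vector of $M$. A generic positive vector of
$R^\perp$ lies in some chamber $\Pi$, and then all roots of $R$ lie in
$\mathcal R(\Pi)$. We call $\Pi$ \emph{adapted} to $R$. By Lemma~\ref{chamber}(i),
the primitive hull of $R$ is even.

\begin{lemma}\label{Delta}
In the finite case, let $Q\subset N$ be the lattice spanned by $\mathcal R(\Pi)$.
In the affine case, let $Q\subset F^*=(f^\perp\cap N)/\ZZ f$ be the lattice spanned
by its image. Then $Q$ is primitive, it embeds into $E_8$, and $Q=P(\Delta)$ for the
root set
\[
\Delta=\{x\in A_M\mid q(x)=2\},
\]
from which $w_M$ is to be removed if $N=I_{1,7}$.
\end{lemma}
\begin{proof}
Suppose that $r,r'\in\mathcal R(\Pi)$ have the same class, so that $r\circ r'$ is
even. If $r\circ r'=0$, the two reflections have a common fixed point in $\Pi$. It
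is orthogonal to the $(-2)$-vector $r+r'$, which is absurd. So $r'=\pm r$, modulo
$f$ in the affine case. Thus the classes of $\mathcal R(\Pi)$ form a root set with
lattice $Q$. As every root has an adapted chamber, this set contains the classes
of all roots of $N$.

We check that these classes form $\Delta$. If $M$ has a summand $U$, any $x$ with
$q(x)=2$ is the class of a root: correct a representative by a vector of $U$.
Otherwise $M$ is $U(2)$ or $U(2)\oplus D_4$, or $N=I_{1,n}$ with $n\le8$. By Witt's
theorem the elements $x\ne w_M$ with $q(x)=2$ form at most one orbit, and it
contains the class of a root. Finally, $q(w_M)=2$ only for $n=3$ and $n=7$. A
characteristic vector has square $1-n$ modulo $8$, and it can be a root for $n=3$
but not for $n=7$.

Write $\dim A_M=2k+2$ if $A_M$ is odd of even dimension, and $\dim A_M=2k$ or
$2k+1$ otherwise. For the spaces that occur, $\{q=2\}$ is a root set of the
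following type.
\begin{center}
\begin{tabular}{ll|ccccc}
$\dim A_M$&$\Br A_M$&$k=0$&$1$&$2$&$3$&$4$\\ \hline
$2k$, $2k+1$&$0,\pm1$&$0$&$A_1$&$2A_2$&$A_7$&$E_8$\\
$2k$, $2k+1$&$4,\pm3$&&$A_2$&$A_4$&$E_6$\\
$2k+2$&$0$&$0$&$2A_1$&$2A_3$&$D_8$\\
$2k+2$&$4$&&$A_3$&$D_5$\\
$2k+2$&$\pm2$&$A_1$&$A_2+A_1$&$A_5+A_1$&$E_7+A_1$
\end{tabular}
\end{center}
To check an entry, reduce the lattice modulo $2$. For $A_7$, $2A_3$, $D_8$,
$A_5+A_1$ and $E_7+A_1$, divide further by a radical vector that is a sum of four
orthogonal simple roots. The result embeds into $A_M$, and the number of pairs of
roots equals the number of solutions of $q=2$. In particular $Q$ embeds into
$E_8$.

The primitive hull of $Q$ is even, so it is a root lattice. In the finite case its
roots are orthogonal to a point of $\Pi$, and hence lie in $Q$. In the affine case
$Q$ is $E_8$, $E_7+A_1$, $E_6$, $D_5$, $A_4$, $A_2+A_1$, $A_1$ or $0$. The only
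proper even overlattice is $E_8\supset E_7+A_1$. It would give $120$ classes of
roots, whereas $|\Delta|=64$.
\end{proof}

\subsection{Homological types as pairs of lifts}
Call a pair of root sets $\Theta_\pm\subset A_{M_\pm}$ \emph{balanced} if
$\Phi=\Theta_+\cap\Theta_-$ has the same rank as $\Theta_+$ and $\Theta_-$ and is
not of type $8A_1$.

\begin{prop}\label{pairs}
The rigid isotopy classes of sextics with the given smoothing correspond
bijectively to the $O(L,h,\phi)$-orbits of pairs $(P_+,P_-)$ of lifts of balanced
pairs. The singularities are $2R$, where $R=P(\Phi)$, and $R$ embeds into $E_8$.
\end{prop}
\begin{proof}
Given $C$, the maps $x\mapsto(x\pm\phi x)/2$ embed $R$ isometrically into $N_\pm$.
Let $P_\pm$ be the primitive hulls of the images. All roots of $L$ in
$\Sigma\otimes\QQ$ lie in $R$ or in $\phi R$, so $P_\pm$ contains no $(-2)$-vector of
$M_\pm$. Lemmas~\ref{chamber}(iv) and~\ref{Delta}, applied to $M_+$, show that $R$
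embeds into $E_8$. A sextic has at most $15$ nodes, so $R\ne8A_1$. Hence the even
lattices $P_\pm$ are root lattices, and they are lifts of root sets $\Theta_\pm$.

For any two lifts, the roots of $L$ in $(P_+\oplus P_-)\otimes\QQ$ are the sums $x+y$
of roots $x\in P_+$ and $y\in P_-$ with $[x]=[y]$. Let $i_\pm\colon P(\Phi)\to P_\pm$
be embeddings compatible with the classes. These roots then span a lattice
$\Sigma=R\oplus\phi R$ with $R=(i_++i_-)P(\Phi)\cong P(\Phi)$. So the pair obtained
from $C$ is balanced, and $\Sigma$ and $(P_+,P_-)$ determine each other.

It remains to realize any lifts of a balanced pair. The primitive hull of
$\Sigma\oplus\ZZ h$ has no vector $u$ with $u^2=0$ and $u\cdot h=1$. Otherwise
$r=2u-h$ would be a root of $\Sigma$, and $u+\phi u=(r+\phi r)/2$ would have square
$-1$. Choose generic $\omega_\pm\in(M_\pm\cap P_\pm^\perp)\otimes\RR$ of equal positive
square, and a system of simple roots of $\Sigma$ invariant under $-\phi$. The
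surjectivity of the period map and the Torelli theorem give a real K3 surface
with period $\omega_++i\omega_-$, which $|h|$ maps to a double plane of the required
homological type; see \cite{Deg} and \cite[\S1]{J}.
\end{proof}

\section{Deducing topological information from the root sets}\label{s:top}

Let $R_p$ be the root lattice of a singular point $p$. A set $I$ of branches at $p$
lifts to a union $\gamma_I$ of germs in $X$. Define $u_I\in R_p\otimes\QQ$ by
$u_I\cdot x=2\gamma_I\cdot x$ for $x\in R_p$. Inspection of the resolutions shows
that $u_I\in R_p$, and that $I\mapsto u_I$ identifies the subsets of branches, taken
up to complement, with $\rad(R_p/2R_p)$. In particular
\[
2\delta=\rk R+\dim\rad(R/2R).
\]
If $I$ meets its complement with multiplicity $\kappa_p$, then $u_I$ is congruent to
a sum of $\kappa_p$ orthogonal simple roots, and $\kappa_p/2$ is the least value of
$|x^2|$ on $u_I/2+R_p$. The number $\kappa_p$ determines $u_I$ modulo $2$ up to a
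symmetry of the Dynkin diagram.

\begin{prop}\label{top}
The sextic $C$ is irreducible if and only if $s(\Phi)=0$. In this case
$k_\pm=[P_\pm:R]$, and $C$ is of type~\textup{I} if and only if
$w\in\br\Phi=R/2R$. In type~\textup{I} we have $w=\sum u_{I_p}$, where the sum runs
over the components of $R$ and $I_p$ is the set of branches in a fixed half of
$\tilde C$.
\end{prop}
\begin{proof}
The curve is reducible if and only if $L/(\Sigma\oplus\ZZ h)$ has $2$-torsion
\cite{Deg}, \cite[\S2.5.1]{DI}. If there is $2$-torsion, there is a
$\phi$-invariant element of order two. It has the form $(x+\phi x+th)/2$ with
$x\in R$, and $t$ is even by \eqref{star}. Such elements correspond to the kernel of
$R/2R\to V$. This proves the first claim. The second holds because
$H^2(X^\circ;\ZZ)=L/\Sigma$ and its torsion has odd order.

For the rest we extend the argument of \cite[\S3.1]{J}. The projection of $x\in L$
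to $N_+$ has class $w$ if and only if $(x+\phi x)\cdot y\equiv y\cdot\phi y\pmod 2$
for all $y\in L$. This means that $x+\phi x\equiv[X^c]\pmod{2L}$.

Let $\eta\colon X\to Y$ be the quotient by the deck involution. The surface $Y$ is an
iterated blow-up of $\CP^2$. Let $\hat C\supset\tilde C$ be the branch curve, and let
$B\subset\RP^2$ be the image of $X^c$. The exceptional curves of $Y$ over $p$ span a
unimodular lattice. It contains a class $a_I$ that meets these curves as the
branches in $I$ do, and $\eta^*a_I=u_I$.

Let $C$ be of type~I with a half $C^+$. Then $B\cup C^+$ is a cycle modulo $2$ whose
pull-back is $[X^c]$. Hence $[X^c]\equiv th+x+\phi x$, where $x=\sum u_{I_p}\in R$.
Pairing with the vector $z$ of \eqref{star} shows that $t$ is even. So $x$ has
class $w$.

Conversely, let $w$ be the class of $x\in R$. Then $x$ lies in the radical modulo
$2$, so $[X^c]$ is a sum of classes $u_I$ and is a pull-back from $Y$. On the other
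hand, $[X^c]$ is the image of $[B]$ under the transfer
$H_2(Y,\hat C;\FF_2)\to H_2(X;\FF_2)$. The transfer is injective by the Smith
sequence, because $H_3(Y;\FF_2)=0$. So $[B]$ comes from $H_2(Y;\FF_2)$, and
$[\RR C]=\partial[B]$ vanishes in $H_1(\tilde C;\FF_2)$. Thus $C$ is of type~I.
\end{proof}

\section{Classification of the homological types}\label{s:class}

\subsection{Statement of the classification}
\begin{definition}\label{adm}
A root set $\Theta\subset A_M$ with lattice $P$ is \emph{admissible} if it satisfies
the condition for the kind of $M$, where $\Delta$ and $Q$ are as in
Lemma~\ref{Delta}:
\begin{description}[font=\normalfont\itshape]
\item[finite] $\Theta\subset\Delta$ and $Q/P$ is torsion free;
\item[affine] $\Theta\subset\Delta$ and $\Tors(Q/P)$ is cyclic;
\item[twisted] $s(\Theta)=0$, no two elements of $\Theta$ differ by $w_M$, and
$P\ne4A_2$;
\item[general] $s(\Theta)\le\alpha$ and $P\ne4A_2$.
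\end{description}
An \emph{admissible pair} is a balanced pair of admissible root sets.
\end{definition}

For example, for the smoothing $\br{2\sqcup1\br2}$ of type~I, both sets $\Delta$ are
the same root set $A_7$. The orbits of admissible pairs correspond to the $22$
partitions of $8$. The five partitions into even parts give reducible curves.

Let $\mathcal L(\Theta)$ be the set of $\tO(M)$-orbits of lifts of $\Theta$.

\begin{prop}\label{lifts}
Let $(\Theta_+,\Theta_-)$ be balanced, and let $(M,\Theta)=(M_\pm,\Theta_\pm)$. In the
general case assume that $\Theta_+$ is admissible. Then $\Theta$ has a lift if and
only if it is admissible. If so, $\mathcal L(\Theta)$ has one element, except that it
may have two in the following cases.
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\Theta$ is of type $2A_4$, and $M$ is affine, twisted, or general with
$\alpha=0$.
\item $\Theta$ is of type $A_7+A_1$, and $M$ is general with $\alpha=0$.
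\item $\Theta$ is of type $2A_3+A_1$, $D_5+A_3$, $A_7+A_1$ or $A_5+A_2+A_1$, and $M$ is
twisted. Here $w_M\in\br\Theta$, and the pointwise stabilizer of $\br\Theta$ in
$O(A_M)$ acts transitively on $\mathcal L(\Theta)$.
\end{enumerate}
\end{prop}

\subsection{The finite, affine and twisted cases}
Fix a chamber $\Pi$. Using $W$, we may assume that it is adapted to every lift
under consideration. The finite case is then immediate from Lemma~\ref{Delta}.

\subsubsection*{The affine case}
A lift projects isomorphically onto the sublattice $P\subset Q$ determined by
$\Theta\subset\Delta$. So it is the graph $\{x+k(x)f\}$ of some $k\in P^*$. The
functional $k$ induces a character
\[
\chi_k\colon\Tors(Q/P)\to\QQ/\ZZ .
\]
Every character arises in this way, and the graph is primitive if and only if
$\chi_k$ is injective. Hence lifts exist if and only if the torsion is cyclic, say
of order $d$.

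The Eichler transformations act on $f^\perp$ by $x\mapsto x+(x\cdot t)f$ with
$t\in F$. They lie in $\tO(M)$ and identify all graphs with the same character. The
isometry $\mathrm{id}_U\oplus-\mathrm{id}_F\in\tO(M)$ changes the sign of $k$. So
$|\mathcal L(\Theta)|\le|(\ZZ/d)^\times/{\pm1}|$, and Lemma~\ref{roots}(iv) finishes
the proof.

\subsubsection*{The twisted case}
A lift projects isomorphically to a sublattice $P$ of $e^\perp/\ZZ e=E_8$. The roots
of $E_8$ are determined up to sign by their classes in $w_M^\perp/w_M=E_8/2E_8$. So no
two elements of $\Theta$ differ by $w_M$. Conversely, under this condition $\Theta$
projects to a root set in $E_8/2E_8$, and so determines $P\subset E_8$.

The lifts are the graphs $\{x+k(x)e\}$ with $\chi_k$ injective, where now $k$ is
prescribed modulo $2P^*$ by $\Theta$. The character is injective on elements of
order two if and only if $s(\Theta)=0$. On the odd part of the torsion it can be
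chosen freely, and this part is cyclic unless $P=4A_2$. This proves the criterion
for existence.

Let $d$ be the order of the torsion, and let $k,k'$ define lifts. As $k$ generates
$P^*$ modulo the image of $E_8$, we have $k'\equiv uk$ modulo the image of $2E_8$, for
some $u\in(\ZZ/2d)^\times$. The Eichler transformation $x\mapsto x+(x\circ t)e$ of
$e^\perp$ extends to $N$ for $t\in E_8$, and it lies in $\tO(M)$ for $t\in2E_8$. The
isometry $\mathrm{id}\oplus-\mathrm{id}_{E_8}$ lies in $\tO(M)$ as well. So
$|\mathcal L(\Theta)|\le|(\ZZ/2d)^\times/{\pm1}|$, which is $1$ for $d\le3$ and $2$
for $d=4,5,6$.

If $d=4$ or $6$, then $u\equiv\pm1\pmod d$. Hence some isometry of $N$ takes
$x+k(x)e$ to $\pm(x+k'(x)e)$ for all $x\in P$, and it acts trivially on $\br\Theta$.
Finally, if $y\in E_8$ has order two modulo $P$, then $2y+k(2y)e$ has class $w_M$.
This proves (iii).

\subsection{The general case}
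Here $\beta=0$ and $M=M_-$, and $N_+$ is unimodular. Let $j\colon P\to A_M$ define
$\Theta$, and let $R=P(\Phi)\subset P$. Since $\Theta_+$ is admissible, $R$ embeds
into $E_8$. Put $\rho=\rk P\le8$, $s=s(\Theta)$ and $n=11+\alpha-\rho\ge3$. If
$\rho=8$, then $|P|$ is a square.

\subsubsection*{Step 1: the kernel of $j$}
Suppose that $\alpha\ge1$, and let $Q\subset N_+$ and $\Delta\subset V$ be given by
Lemma~\ref{Delta}. The lattice $j^{-1}(V)\supset R$ is a root lattice by
Lemma~\ref{roots}(i). A root of it with class $w$ would span a component, and so
would lie in $R$. Thus the classes of all its roots lie in $\Delta$. They lie in
$\Theta_+$, because $P(\Theta_+)$ is primitive in $Q$. Therefore $j^{-1}(V)=R$. It
follows that $[P:R]\le2$ and
\[
\ker j=2R',\qquad\text{where } R'=\{x\in Q\mid 2x\in R\}\supset P .
\]

If $P\subset N$ is a lift, then $\ker j/2P$ is an $s$-dimensional subspace of $M/2N$.
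The form $x\cdot y$ modulo $2$ is non-degenerate on $M/2N$, which has dimension
$2\alpha$, and it vanishes on $2R'$. So $s\le\alpha$. This inequality also holds for
$\alpha=0$, where $M=2N$. We assume it from now on.

\subsubsection*{Step 2: reduction to the orthogonal complement}
Let $M'=M^\perp\subset L$, and identify $A_{M'}$ with $A_M$ as a group. Consider the
even lattice
\[
Z=\{(x,y)\in P\oplus M'^*\mid jx=[y]\},\qquad (x,y)^2=\tfrac12\,x\circ x+y\cdot y .
\]
Primitive embeddings $P\to N=L/M'$ that induce $j$ are the same as primitive
embeddings $Z\to L$ that are the identity on $M'$. The lattice $M$ is unique in its
genus and $O(M)\to O(A_M)$ is onto. So the $\tO(M)$-orbits of these embeddings
correspond to the isomorphism classes of pairs $(T,\gamma)$, where $T$ is an even
lattice of signature $(1,n-1)$ and $\gamma\colon A_Z\to A_T$ is an anti-isometry.
Here $T=M\cap P^\perp$.

The group $A_Z$ is the quotient of
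\[
\{(x,\mu)\in P^*\oplus A_M\mid x\circ y\equiv\mu\cdot jy \pmod 2\text{ for all }y\in P\}
\]
by the graph of $j$, and the square of $(x,\mu)$ is $\frac12(x\circ x-q(\mu))$. An
element has order at most two if and only if $2x\in\ker j$. For such an element
there are at most $2^s$ choices of $x$ modulo $P$, and then at most
$2^{11-\alpha-(\rho-s)}$ choices of $\mu$. Hence
\[
|Z|=2^{n-2\alpha}|P|,\qquad \ell_2(Z)\le n-2\alpha+2s\le n,\qquad
\ell_p(Z)=\ell_p(P)\ \text{ for odd }p .
\]

\subsubsection*{Step 3: existence}
We apply \cite[Theorem~1.10.1]{N1}; its signature condition holds automatically. So
$T$ exists if and only if $\ell_p(Z)\le n$ for all $p$ and a determinant condition
holds whenever $\ell_p(Z)=n$. For $p=2$ this condition is void if $A_Z$ has an
element of order two with non-integral square.

For odd $p$, the inequality $\ell_p(P)\ge n$ holds only if $P=4A_2$. In that case
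$\alpha\le1$ and $T$ does not exist. Indeed, for $\alpha=0$ we have $\ell_3>n$. For
$\alpha=1$ the $3$-part of $A_T$ would be a sum of four equal forms, so that
$3^{-4}\det T=-4$ would be a square modulo $3$.

Now let $\ell_2(Z)=n$, so that $s=\alpha$. If $w_M\notin\br\Theta$, there is
$\mu\perp\Theta$ with $q(\mu)$ odd, and $(0,\mu)$ is an element as required. Suppose
that $w_M=jy$ with $y\in P$. Then $y\notin R$, and $y\circ y\equiv-9-\alpha\pmod4$, so
$\alpha$ is odd. By Step~1, $R'/R\cong(\ZZ/2)^{\alpha+1}$. As $\rk Q\le9-\alpha$, this
forces $\alpha=1$, and $(R,R')$ is one of
\begin{gather*}
(6A_1,D_6),\quad (D_4+3A_1,E_7),\quad (A_3+4A_1,D_7),\\
(2A_3+2A_1,D_8),\quad (2D_4,E_8),\quad (D_6+2A_1,E_8).
\end{gather*}
We claim that $y\notin2R'^*$. In the first two cases this holds because
$2R'^*\subset2R^*\subset R$. In the other cases all vectors of $R'\cap2R'^*$ have
square divisible by $4$, whereas $y\circ y\equiv2\pmod4$.

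So there is $x\in R'$ with $x\circ y$ odd. The product with $x$ is even on $\ker j$,
so there is $\mu$ such that $(x,\mu)$ defines an element of $A_Z$. Since
$\mu\cdot w_M=1$, this element has order two and non-integral square. Hence $T$
exists whenever $\Theta$ is admissible.

\subsubsection*{Step 4: uniqueness}
Put $\Gamma_p=\{\pm1\}\times\ZZ_p^\times/(\ZZ_p^\times)^2$ and
$\Gamma_0=\{\pm1\}\times\{\pm1\}$. Let $S_p\subset\Gamma_p$ consist of the pairs
(determinant, spinor norm) of the isometries of $T\otimes\ZZ_p$ that act trivially on
the discriminant group. Here the reflection in $v$ has spinor norm $v\cdot v/2$. As
$T$ is indefinite of rank at least $3$, the number of pairs $(T,\gamma)$ is the order
of
\[
\mathcal E=\prod\nolimits_p\Gamma_p\Big/\Gamma_0\prod\nolimits_pS_p ;
\]
see \cite[Ch.~VIII, \S7]{MM} or \cite[\S3]{AD}. For odd $p$ with $\ell_p(P)\le n-2$,
the lattice $T\otimes\ZZ_p$ represents all units, and $S_p=\Gamma_p$.

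For $\alpha=0$ we use the vector $e$ of Lemma~\ref{chamber}(v) for an adapted
chamber. The lattice $e^\perp\subset N$ is even and unimodular. So
$N\cap P^\perp=\ZZ e\oplus K$, where $K$ is even of rank $10-\rho$ and has
discriminant form opposite to that of $P$. If $K\otimes\ZZ_2$ contains a vector $x$
of square $t$, the reflection in $2(e+x)$ shows that $(-1,t-1)\in S_2$.

Suppose first that $\ell_p(P)\ge n-1$ for some odd $p$. As $\ell_p(R)\ge\ell_p(P)$
and $P\neq4A_2$, the list of root sublattices of $E_8$ gives $\alpha=0$ and
\[
P=2A_4,\quad E_6+A_2,\quad 3A_2+A_1\quad\text{or}\quad A_5+A_2+A_1 .
\]
In the first three cases $K\otimes\ZZ_2$ has a unimodular summand. In the last case
it is $\br{2u}\oplus\br{2u'}$ with $u\equiv1$ and $u'\equiv-1$ modulo $4$. In all cases
it represents $0$, $2$ and $-2$ modulo $8$, so $S_2=\Gamma_2$. Then $\mathcal E$ is a
quotient of $\Gamma_p/\Gamma_0$, which is trivial for $p=3$ and has order two for $p=5$.

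In all other cases $\mathcal E$ is a quotient of $\Gamma_2/\Gamma_0$, a group of order
two generated by $(1,5)$. Suppose that $T\otimes\ZZ_2$ has a Jordan constituent
$J(2^i)$ with $J$ unimodular of rank at least two and $i\le2$. If $J$ is odd, take
orthogonal $x,y\in J$ of odd square and put $x'=x+2y$. If $J$ is even, take $x,y$
with $x^2/2$ and $x\cdot y$ odd and put $x'=x+4y$. The product of the reflections in
$x$ and $x'$ is the identity modulo $4J$ and has spinor norm $5$. So $\mathcal E$ is
trivial.

If there is no such constituent, the $2$-adic valuation of $|T|$ is at least
$1+2+3(n-2)$. By Step~2 this means that
\[
v_2(|P|)\ge19+4\alpha-2\rho .
\]
We have $v_2(|P|)\le\rho$, and $|P|$ is a square if $\rho=8$. For $\alpha\ge1$ this
leaves only $P=8A_1$, which is excluded. For $\alpha=0$ we also have
$\ell_2(P)\le10-\rho$, which leaves $2A_3+A_1$, $D_5+A_3$ and $A_7+A_1$. In the first
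two cases $K\otimes\ZZ_2$ has a summand $\br{4u}$ with $u$ odd. Then $S_2$ contains
$(-1,-1)(-1,3)=(1,5)$. This completes the proof of Proposition~\ref{lifts}.\qed

\subsection{The exceptional cases}
\begin{lemma}\label{label}
Let $\Theta\subset V$ be a root set of defect $0$, and let $M=M_\pm$. Assume that
$\Theta$ and $M$ are as in Proposition~\textup{\ref{lifts}(i)}, or that $\Theta$ is of
type $A_7+A_1$ and the real scheme is $\br1$. Then the stabilizer of $\Theta$ in $O(V)$
acts transitively on a two-element set $\Omega$, which does not depend on the sign
$\pm$. If $\Theta$ has a lift, there is an equivariant bijection
$\mathcal L(\Theta)\to\Omega$.
\end{lemma}
\begin{proof}
As $|\mathcal L(\Theta)|\le2$, it suffices to attach an element of $\Omega$ to every
lift $P$ in an equivariant way. In doing so we may use an adapted chamber $\Pi$.
Indeed, let $g\Pi$ with $g\in W$ be another one. For a root $r$ of $P$, the
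reflections in $r$ and $g^{-1}r$ preserve $\Pi$ and agree modulo $W$, so they are
equal. Thus $g$ preserves $P$, and it acts trivially on $A_M$.

In the affine and twisted cases, let $e_P$ be a primitive vector of $N$ proportional
to $f$. In the general case we shall choose a primitive isotropic vector $e_P$ of
class $w$ in the binary lattice $K$ of Step~4.

\emph{Type $2A_4$.} Let $\Omega$ be the set of components of $\Theta$. They are
interchanged by an element of $O(V)$, by Witt's theorem. In the general case
$K\cong U(5)$. Its two isotropic lines give the two non-zero classes with $q=0$ that
are orthogonal to $\Theta$. One of these classes is $w$, and this fixes $e_P$ up to
sign. In all cases there is a unique $x\in A_P$ with $x+e_P/5\in N$, and $x$ is
non-zero and isotropic. Its two components have squares $-4/5$ and $-6/5$ modulo $2$.
We attach to $P$ the component with square $-4/5$.

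\emph{Type $A_7+A_1$.} Here $\br\Theta^\perp=\rad\br\Theta$ in $V$, so $w$ is the
radical vector of $A_7$. Let $r$ be the class of the root of $A_1$. In the general
case $K=\ZZ u\oplus\ZZ v$ with $u\circ u=2$ and $v\circ v=-8$. The discriminant group
of $A_1$ is glued to $u/2$, because the orthogonal complement of the other candidate
$(u+v)/2$ has no element of square $7/8$. Hence $[u]=r$ and $[v]=w$. Let $e_P$ be any
of the vectors $\pm2u\pm v$.

For either sign, let $\mathcal Y$ be the set of classes of the roots $x+e_P/4\in N$
with $x\in P^*$. The vectors $x$ form one orbit of the Weyl group of $P$, of length
$56$, and they have distinct classes in $w^\perp/w\cong E_8/2E_8$. The set
$\{y\in V\mid q(y)=2,\ y\cdot r=1\}$ has $112$ elements. So it consists of the two
orbits $\mathcal Y$ and $\mathcal Y+w$ of the group generated by the reflections in
$\Theta$. Let $\Omega$ be the set of these two orbits. The reflection in $r+w$ fixes
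$\Theta$ and interchanges them.

The choices of $e_P$ differ by a sign and, in the general case, by the reflection in
$u$. That reflection fixes $P$ and acts on $V$ as the reflection in $r$. So
$\mathcal Y$ does not depend on the choice, and we attach it to $P$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm3}}
By Propositions~\ref{pairs} and~\ref{lifts}, the pairs that come from sextics are
exactly the admissible ones. Fix one, and let $G\subset O(V)$ be its stabilizer. By
\eqref{seq}, the corresponding rigid isotopy classes are the $G$-orbits on
$\mathcal L(\Theta_+)\times\mathcal L(\Theta_-)$. We only have to consider the cases
(i)--(iii) of Proposition~\ref{lifts}. Note that a sum of lattices $A_k$ has no proper
root sublattice of full rank.

Suppose that one of the root sets is of type $2A_4$. Then it equals $\Phi$, and the
other one is $\Phi$ or the root set $E_8$ in $\br\Phi$. In the latter case there is one
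orbit, by Lemma~\ref{label}. In the former case neither of $M_\pm$ is of finite kind,
since $\Delta$ would contain that root set $E_8$. So the real scheme is $\br1$,
$\br{1\br1}$ or the nest, and $G$ has two orbits on $\Omega\times\Omega$. This is case
(a) of Theorem~\ref{thm1}.

In case (iii), either $\Phi=\Theta$, or $\Theta$ and $\Phi$ are of types $D_5+A_3$ and
$2A_3+2A_1$. In both situations $w_M\in\rad\br\Theta\subset\br\Phi\subset V$. So $M=M_+$
and the real scheme is $\br1$, as it is in case (ii). If one of the root sets is of
type $A_7+A_1$, then it equals $\Phi$ and has defect $0$, so $\Theta_+=\Theta_-$ by
Lemma~\ref{roots}(iii). Lemma~\ref{label} again gives two orbits. This is case (b).

In the remaining cases $\mathcal L(\Theta_-)$ is a point. By (iii), it suffices to
show that $\Theta_-\subset\br{\Theta_+}$. This is clear if $\Phi=\Theta_+$, which has
defect $0$. Let $\Phi$ be of type $2A_3+2A_1$, and let $v$ generate the kernel of
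$R/2R\to V$. Both $\Theta_\pm$ have defect $0$, so $v/2$ is the only element of order
two in $P_\pm/R$. It has non-zero components in the summands $A_1$, so it is not
divisible by two in $A_R$. Hence $P_\pm=R+\ZZ v/2$. The two classes of $v/2$ have the
same products with $\Phi$. They lie in the even part of $A_{M_-}$, which is
non-degenerate of dimension $10$. There $\br\Phi$ has dimension $7$ and a radical of
dimension $3$, so it contains its orthogonal complement. Thus the two classes differ
by an element of $\br\Phi$, as required.

The statement on non-simple sextics is Proposition~\ref{nonsimple}.\qed

\section{Proof of Theorem~\ref{thm1} and Theorem~\ref{thm2}}\label{s:proofs}

\begin{proof}[Proof of Theorem~\ref{thm1}]
The invariants are preserved by rigid isotopies. Conversely, let two irreducible
sextics have the same invariants. By Proposition~\ref{top}, $w=0$ if and only if the
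type is~I and $\kappa=0$. So their smoothings agree. Moreover, there is an isomorphism
of their lattices $R$ which, in type~I, preserves $w$.

By Lemma~\ref{roots}(iii), the sets $\Theta_\pm\subset R/2R$ are determined by $k_\pm$.
The only exception is $R=4A_2$, where they are determined up to a permutation of the
components. So we may assume that the isomorphism preserves $\Theta_\pm$. By Witt's
theorem it extends to $V$, and Theorem~\ref{thm3} applies. The four exceptional cases
occur by Theorem~\ref{thm2}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm2}]
We have just seen that (1) is necessary, and it fixes $V$. By Theorem~\ref{thm3} and
Proposition~\ref{top}, the invariants are realized if and only if two things can be
found. The first is an isometric embedding of $\bar R=R/2R$ into $V$, with
$w\notin\bar R$ in type~II, and with $w$ equal to the element $w_0\in\rad\bar R$
prescribed by the crossing numbers in type~I. The second is a pair of overlattices
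$P_\pm\supset R$ of odd indices $k_\pm$, whose root sets are admissible and intersect
in the root set $\Phi$ of $R$.

\emph{The embedding exists if and only if \textup{(2), (3)} and \textup{(5)} hold.}
For $\delta\le5$, the hypothesis of (5) says that $q$ vanishes on $\rad\bar R$, and
then $b=\Br(\bar R/\rad\bar R)$. Given an embedding, $\bar R^\perp/\rad\bar R$ is a
non-degenerate bilinear space of dimension $m$. It is odd exactly in type~II, which
gives (2). Under the hypothesis of (5) it is a quadratic space with Brown invariant
$\alpha-\beta-b$. The Brown invariants of odd spaces of dimension $m$ are $\pm1$ for
$m=1$, are $0,\pm2$ for $m=2$, and are all residues of the parity of $m$ for $m\ge3$.
This gives (5). Condition (3) is the congruence $q(w)\equiv\Br V\pmod4$.

Conversely, put $w_0=0$ in type~II. Adjoin to $\bar R$ vectors $v_i^*$ dual to a basis
$v_i$ of its radical. This gives a non-degenerate space $V_1$ of dimension $2\delta$.
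Choose the parities of the $q(v_i^*)$ so that $w_0$ is characteristic. If $q$ vanishes
on the radical, then $\Br V_1=b$. Otherwise we can change $\Br V_1$ by $4$, by changing
some $q(v_i^*)$ by $2$. By (2), (3) and (5) we can therefore find a space $V_2$ of
dimension $m$, even in type~I and odd in type~II, with
$\Br V_1+\Br V_2=\alpha-\beta$. Then $V_1\oplus V_2\cong V$.

\emph{The restrictions involving $w_M$ are equivalent to \textup{(4)}.}
For $M_-$ they are void, since $w_{M_-}\notin V$. For $M_+$ they concern only $\beta=0$
and type~I. They say that $w\notin\Theta_+$ if $\alpha=2$, and that $w$ is not a sum of
two elements of $\Theta_+$ if $\alpha=0$. Passing from $R$ to $P_+$ does not change the
number $\kappa$ of simple roots in $w$, by Lemma~\ref{roots}(iii). So the restrictions
exclude precisely $(\alpha,\kappa)=(2,1)$ and $(0,2)$. On the other hand, for $\beta=0$
conditions (1)--(3) give $2\kappa\equiv\alpha\pmod4$ and
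$2\kappa\le2\delta\le10-\alpha$, with $\kappa=0$ only for $\alpha=8$. The solutions are
these two pairs and $2\kappa=8-\alpha$, which is (4).

\emph{The remaining restrictions are equivalent to \textup{(6)}.}
The lattice $R$ now embeds into $E_8$, and the torsion groups in Definition~\ref{adm}
have odd order. If $M_\pm$ is of finite kind, then $\Delta$ contains the root set of
every overlattice of odd index. So $\Theta_\pm$ is admissible if and only if $P_\pm$ has
no proper overlattice of odd index. For the other kinds it is admissible if and only
if $P_\pm\ne4A_2$.

If $R\neq4A_2$, all proper overlattices of odd index have the same root set. Hence at
most one of $P_\pm$ differs from $R$, and we obtain (6). If $R=4A_2$, both must differ
from $R$. Their root sets meet in $\Phi$ exactly when both are of type $E_6+A_2$ and are
built on different triples of components. These are admissible if and only if neither
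of $M_\pm$ is of finite kind.
\end{proof}

\begin{proof}[Proof of the corollary]
The first table counts the lattices $R$, and their labellings with $\kappa>0$. A triple
lists the cases $b\equiv0$, $b\equiv4$ and $b$ undefined.
\begin{center}
\begin{tabular}{l|ccccc}
$\delta$&0&1&2&3&4\\ \hline
no labels&$(1,0,0)$&$(0,1,1)$&$(1,2,2)$&$(3,4,6)$&$(11,3,16)$\\
$\kappa>0$ even&&&$(0,1,1)$&$(1,2,3)$&$(7,1,13)$\\
$\kappa$ odd&&$(0,0,1)$&$(0,0,2)$&$(0,0,8)$&$(0,0,23)$
\end{tabular}
\end{center}
We apply (2), (3) and (5) to Nikulin's $63$ non-empty classes. Condition (4) has a
further effect only for $\br3$ and $\br1$, where $13$ and $20$ labelled lattices remain.
The latter number includes those with $\delta=5$. Condition (6) removes $4A_2$ for
$\br2$. Together with the exceptions of Theorem~\ref{thm1}, it adds $13$ classes each
for the nest, for $\br{1\br1}$ and for $\br1$ in type~II, and $3$ classes for $\br1$ in
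type~I. In the second table, $x\cdot y$ stands for $x$ real schemes with $y$ classes each.
\begin{center}
\begin{tabular}{c|l|l|l}
$l$&type II&type I, $\kappa=0$&type I, $\kappa>0$\\ \hline
11&&$3\cdot1$&\\
10&$6\cdot1$&&\\
9&$7\cdot1$&$3\cdot2+2\cdot3$&$4\cdot1$\\
8&$4\cdot2+4\cdot3$&&\\
7&$2+6\cdot3$&$6+2\cdot7$&$1+4\cdot3+2\cdot2$\\
6&$2\cdot6+4\cdot7$&&\\
5&$6+2\cdot8+2\cdot7$&$17+18$&$6+2\cdot11+2\cdot7$\\
4&$2\cdot17+2\cdot18$&&\\
3&$17+2\cdot21$&$61$&$28+13+34$\\
2&$47+61$&&\\
1&$61$&&$23$\\ \hline
total&$427$&$131$&$161$
\end{tabular}
\end{center}
The three columns add up to $719$.
\end{proof}

\end{document}
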